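\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\rd}{rd}

\title[Chain-order polytopes and translated Schubert varieties]{Marked chain-order polytopes and flags of translated Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

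\begin{document}

\begin{abstract}
Fujita realized the marked chain-order polytopes of the Gelfand--Tsetlin poset as Newton--Okounkov bodies of the flag variety of type $A$, by translating Schubert varieties along the subwords of one particular reduced word. We show that the poset can be arbitrary, but the word cannot. First, we extend his theorem to every marked poset with an admissible colouring, and to all translations. The varieties obtained include the flag varieties of type $A$, all simply-laced minuscule Schubert varieties, and the toric varieties of all marked order polytopes. Second, we prove that for all but an exponentially small proportion of reduced words and subwords in type $A_n$, his construction gives a non-polyhedral body for every ample line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A valuation of full rank on a polarized projective variety determines a convex body, the Newton--Okounkov body \cite{KK,LM}. When the value semigroup is finitely generated, this body is a polytope and the variety has a toric degeneration \cite{And}. This paper concerns the marked chain-order polytopes $\Delta_{\cC}(\lambda)$ of \cite{FF,FFLP}. They are attached to a marked poset $(\Pi,\Pi^*,\lambda)$ and a subset $\cC\subseteq\Pi\setminus\Pi^*$. All members of this family are known to be Newton--Okounkov bodies of one variety for
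\begin{enumerate}
\item[(i)] the Gelfand--Tsetlin poset of type $A$ (Fujita \cite{Fuj}; see Makhlin \cite{Mak} for another approach),
\item[(ii)] the Gelfand--Tsetlin poset of type $C$, with a variant in type $B$ (Makedonskyi--Makhlin \cite{MM}),
\item[(iii)] graded marked posets satisfying conditions on consecutive ranks and on the marking (Fujita--Higashitani \cite{FH}).
\end{enumerate}

The valuations in (i) are geometric. Take a reduced word $\bi=(i_1,\dots,i_N)$ and elements $g_k$ of the subgroups $SL_2$ attached to the letters $i_k$. They define the flag of translated Schubert varieties
\begin{equation}\label{eq:flag}
g_1\cdots g_k\,X(s_{i_{k+1}}\cdots s_{i_N}),\qquad 0\le k\le N.
\end{equation}
Fujita takes $\bi_A=(1,2,1,3,2,1,\dots,n,\dots,1)$, with $g_k$ a lift of $s_{i_k}$ for $k\in\cC$ and $g_k=1$ otherwise. This choice of the $g_k$ makes sense for every word, and we denote the resulting valuation by $\nu_{\bi,\cC}$. We ask how far his theorem depends on the poset, on the translations, and on the word.

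To state our main result, we equip a marked poset with an \emph{admissible colouring} (Definition \ref{d:adm}); every marked poset has one. From it we construct a polarized variety $(X_\lambda,\cL)$ and valuations $\nu_g$. Here $g=(g_p)$ is a tuple of matrices in $SL_2(\CC)$. Let $\cC(g)$ be the set of those $p$ for which $g_p$ is not upper triangular. Every subset of $\Pi\setminus\Pi^*$ has this form.

\begin{theor}[Theorem \ref{t:main} and Corollary \ref{c:main}]
For every admissibly coloured marked poset, the variety $X_\lambda$ is normal. For every $g$, the body $\Delta(X_\lambda,\cL,\nu_g)$ is an integer translate of $\Delta_{\cC(g)}(\lambda)$, and $X_\lambda$ degenerates flatly to the toric variety of this polytope.
\end{theor}

Two colourings from Lie theory give the next statement. Part (1) contains the main theorem of \cite{Fuj}.

\begin{theor}[Corollary \ref{c:lie}]
Let the $g_k$ in \eqref{eq:flag} be arbitrary, and put $\cC=\{k\mid g_k\notin B\}$, where $B$ is the Borel subgroup. Up to an integer translation, the Newton--Okounkov body for this flag is
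\begin{enumerate}
\item the polytope $\Delta_\cC(\lambda)$ of the Gelfand--Tsetlin poset, for the word $\bi_A$ and any dominant weight $\lambda$;
\item the chain-order polytope of the heap of $\bi$ with chain part $\cC$, for any Schubert variety in a simply-laced minuscule variety.
\end{enumerate}
\end{theor}

Part (2) covers the spinor varieties, the Cayley plane and the Freudenthal variety. For these varieties the case $\cC=\emptyset$ is known; see \cite{FO,SW}. At the other extreme, if all colours are distinct, then $X_\lambda$ is the toric variety of the marked order polytope. That special case is close to the comparison of order and chain polytopes by Reiner--Rhoades \cite[Theorem 5.8]{RR} and to the computation of initial algebras in \cite{KMT}. The substance of Theorem 1 lies in allowing repeated colours. Our colourings are adapted from the minuscule heaps of Proctor and Stembridge \cite{Pro,Ste}, and our operators from Wildberger \cite{Wil}. Like Kiritchenko \cite{Kir}, who treated $\bi_A$ with $\cC=\{1,\dots,N\}$, we argue by induction along the flag.

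It remains to vary the word. For $\cC=\emptyset$, every reduced word in every type gives a rational polytope, by Fujita--Oya \cite{FO}. One would therefore hope that every reduced word carries a family of $2^N$ polytopes. This is false for almost all words.

\begin{theor}[Corollary \ref{c:wild}]
There is $c>0$ such that the following holds for $G=SL_{n+1}(\CC)$ and all large $n$. Choose a reduced word $\bi$ for the longest element and a set $\cC$ of positions, uniformly and independently. With probability at least $1-e^{-cn}$, the body $\Delta(G/B,\cL_\lambda,\nu_{\bi,\cC})$ fails to be a polytope for every regular dominant weight $\lambda$. The same holds if $\cC$ is the set of all positions.
\end{theor}

We deduce this from a universality statement (Theorem \ref{t:univ}): up to closure, the cones over these bodies map linearly onto the pseudoeffective cone of any smooth projective toric variety blown up at a general point. Non-polyhedral cones of this kind were found by Castravet--Laface--Tevelev--Ugaglia \cite{CLTU}. The idea of encoding such blow-ups by points on a line comes from Castravet--Tevelev \cite{CT}. We do not determine the smallest rank in which polyhedrality fails.

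Section 2 introduces the polytopes and the colourings, and Section 3 the varieties and the valuations. Theorems 1 and 2 are proved in Section 4. Section 5, which does not depend on Section 4, proves Theorem 3.

\section{Marked chain-order polytopes and colourings}

A \emph{marked poset} consists of a finite poset $\Pi$, a subset $\Pi^*$ containing its minimal and maximal elements, and an order-preserving map $\lambda\colon\Pi^*\to\Z_{\ge0}$. Nonnegativity is harmless, since adding a constant to $\lambda$ only translates the polytopes below. We write $p\lessdot q$ if $q$ covers $p$.

For $\cC\subseteq\Pi\setminus\Pi^*$, the polytope $\Delta_\cC(\lambda)$ consists of the $x\in\R^\Pi$ such that $x|_{\Pi^*}=\lambda$, $x_p\ge0$ for $p\in\cC$, and
\[x_{p_1}+\dots+x_{p_l}\le x_b-x_a\]
for all chains $a<p_1<\dots<p_l<b$ with $l\ge0$, $p_i\in\cC$ and $a,b\notin\cC$. We keep the constant marked coordinates for convenience. Let $\Delta^\Z_\cC(\lambda)$ be the set of lattice points. Thus $\Delta_\emptyset(\lambda)$ is the set of order-preserving extensions of $\lambda$. Define the \emph{transfer map} by
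\[T_\cC(a)_p=\begin{cases}a_p-\max_{q\lessdot p}a_q&\text{if }p\in\cC,\\ a_p&\text{otherwise.}\end{cases}\]

\begin{thm}[{\cite[Theorem 2.1, Proposition 2.4, Corollary 2.5]{FFLP}}]\label{t:transfer}
The polytope $\Delta_\cC(\lambda)$ is integral. The map $T_\cC$ induces bijections $\Delta_\emptyset(\lambda)\to\Delta_\cC(\lambda)$ and $\Delta^\Z_\emptyset(\lambda)\to\Delta^\Z_\cC(\lambda)$.
\end{thm}

A \emph{colouring} assigns a colour to each element of $\Pi$, with different colours on the two members of each covering pair. Two colours are \emph{adjacent} if they occur on a covering pair. An element is \emph{$i$-adjacent} if its colour is adjacent to $i$. A colour $i$ is \emph{reflective} if no marked element has this colour and exactly one $i$-adjacent element lies above all elements of colour $i$.

\begin{defi}\label{d:adm}
A colouring is \emph{admissible} if the following hold.
\begin{enumerate}
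\item[(A1)] Two elements with equal or adjacent colours are comparable.
\item[(A2)] Exactly two $i$-adjacent elements lie between any two consecutive elements of colour $i$.
\item[(A3)] Every colour that is used more than once is reflective.
\end{enumerate}
\end{defi}

We shall use the following consequence of (A1), and its order dual:
\begin{equation}\label{eq:cover}
\text{if $p\lessdot q$, and $q'<q$ has the colour of $q$, then $q'<p$.}
\end{equation}

\begin{ex}
For any marked poset, the colouring with all colours distinct is admissible.
\end{ex}

\begin{ex}\label{e:GT}
The Gelfand--Tsetlin poset has elements $q^{(i)}_j$ for $0\le i\le n$ and $1\le j\le n+1-i$, with covers $q_j^{(i-1)}\lessdot q_j^{(i)}\lessdot q_{j+1}^{(i-1)}$. The elements $q_j^{(0)}$ are marked. A dominant weight $\sum_d\lambda_d\varpi_d$ gives $q_j^{(0)}$ the marking $\sum_{d\ge n+2-j}\lambda_d$. Give $q_j^{(i)}$ the colour $i$ for $i\ge1$, and give each marked element a colour of its own.

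Two consecutive rows form a chain, which gives (A1). The $i$-adjacent elements between $q_j^{(i)}$ and $q_{j+1}^{(i)}$ are $q_{j+1}^{(i-1)}$ and $q_j^{(i+1)}$. The only one above row $i$ is $q^{(i-1)}_{n+2-i}$. So the colouring is admissible and $1,\dots,n$ are reflective. Sorting by $i+j$ and then by $j$ gives a linear extension whose unmarked colours spell $\bi_A$.
\end{ex}

\begin{ex}\label{e:min}
Let $\varpi$ be a minuscule weight of a simply-laced simple group. Let $w\neq e$ be of minimal length in its coset modulo the stabilizer of $\varpi$, with reduced word $\bi$. The \emph{heap} of $\bi$ is the partial order on positions generated by the pairs $k<l$ whose letters are equal or joined in the Dynkin diagram. Colour it by the letters. Adjoin a least element marked $0$ and a greatest element marked $1$, with two new colours.

The Dynkin diagram is a tree, so two letters of $\bi$ are adjacent colours exactly when they are joined in it. The equalities $\langle s_{i_{k+1}}\cdots s_{i_N}\varpi,\alpha_{i_k}^\vee\rangle=1$ then say that (A2) holds and that all letters are reflective; compare \cite{Ste}.
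\end{ex}

\section{Newton--Okounkov bodies}

\subsection{Basic definitions}

For a nonzero polynomial $\varphi$ in ordered variables $t_1,\dots,t_N$, let $\nu(\varphi)\in\Z^N$ be its lexicographically least exponent, where the exponent of $t_1$ is compared first. This extends to a valuation on rational functions. On a finite-dimensional space, the number of its values equals the dimension.

Suppose that the spaces $H^0(X,\cL^{\otimes m})$ are identified, compatibly with products, with spaces $R_m$ of polynomials. The \emph{value semigroup} is $\{(m,\nu(\varphi))\mid m\ge1,\ 0\ne\varphi\in R_m\}$. The \emph{Newton--Okounkov body} $\Delta(X,\cL,\nu)$ is the slice $m=1$ of the closed convex cone that it spans. The usual normalization, which divides $R_m$ by $\tau^m$ for some $0\neq\tau\in R_1$, translates the body by an integer vector.

\subsection{Flags of translated Schubert varieties}

Let $G$ be a simply connected semisimple group with Borel subgroup $B$, Chevalley generators $e_i,f_i$, and longest Weyl group element $w_0$. Write $V(\lambda)$ for the irreducible module with highest weight vector $v_\lambda$, and $\cL_\lambda$ for the corresponding line bundle. For a reduced word $\bi$ for $w$ and elements $g_k$ as in \eqref{eq:flag}, put
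\[\Omega_g(t)=g_1\exp(t_1f_{i_1})\cdots g_N\exp(t_Nf_{i_N}).\]
The map $t\mapsto\Omega_g(t)B$ is a chart of the Bott--Samelson resolution of the Schubert variety $X(w)\subseteq G/B$. The equations $t_1=\dots=t_k=0$ give the flag \eqref{eq:flag}. We identify $H^0(X(w),\cL_\lambda)$ with the space of polynomials $\sigma(\Omega_g(t)v_\lambda)$, $\sigma\in V(\lambda)^*$, and write $\nu_g$ for the resulting valuation. For $\nu_{\bi,\cC}$ we use the lifts $\overline s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$, as in \cite{Fuj}.

\subsection{Varieties of coloured marked posets}

Fix an admissibly coloured marked poset. Let $M$ be the vector space with a basis $v_F$ indexed by the \emph{filters} (upper sets) $F\subseteq\Pi$. For a colour $i$, put $f_iv_F=v_{F\cup\{p\}}$ if there is $p\notin F$ of colour $i$ such that $F\cup\{p\}$ is a filter, and $f_iv_F=0$ otherwise. Let $e_i$ be the transpose, which removes a minimal element of colour $i$.

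No filter allows both an addition and a removal of colour $i$, because the two elements would form a covering pair. Hence $e_i,f_i$ define an action of $SL_2(\CC)$ on $M$. It is a sum of trivial modules and of standard modules with bases $(v_F,f_iv_F)$. For $i\ne j$, an element of colour $j$ can be added and then one of colour $i$ removed exactly when this can be done in the other order. Thus $[e_i,f_j]=0$. If moreover $i,j$ are not adjacent, then $[f_i,f_j]=[e_i,e_j]=0$.

Choose a linear extension $p_1,\dots,p_N$ of $\Pi$, from bottom to top, and let $i_k$ be the colour of $p_k$. We identify $\Z^\Pi$ with $\Z^N$ and also write $t_{p_k}=t_k$. Put $\Pi_k=\{p_k,\dots,p_N\}$, and let $M_k$ be spanned by the $v_F$ with $F\subseteq\Pi_k$. All $e_j$ preserve $M_k$. So does $f_{i_k}$, since an element below $p_k$ can be added only after a further element between it and $p_k$.

We call $g=(g_1,\dots,g_N)\in SL_2(\CC)^N$ a \emph{translation} if $g_k=1$ for marked $p_k$, and $g_k$ is lower unitriangular whenever $i_k$ is not reflective. Let $\cC(g)$ be the set of $p_k$ for which $g_k$ is not upper triangular. Letting $g_k$ act through the colour $i_k$, define
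\[x_k^g(t)=g_k\exp(t_kf_{i_k})\cdots g_N\exp(t_Nf_{i_N})\,v_\emptyset\in M_k.\]
We omit $g$ when all $g_k=1$.

Let $Y_k\subseteq M_k$ be the closure of the image of $x_k$, and $A_k\subseteq\CC[t_k,\dots,t_N]$ its coordinate ring. It is generated by the coordinates $\varphi_F=\varphi_F^{(k)}$ of $x_k$, with $\varphi_\emptyset=1$. A marked element $q$ is alone in its colour. So $\varphi_F$ is homogeneous in $t_q$, of degree $1$ if $q\in F$ and $0$ otherwise. These degrees grade $A_k$ by $\Z^{\Pi^*\cap\Pi_k}$. The graded pieces $A_{k,\mu}$ are finite-dimensional, since every nonempty filter contains a marked element. Set
\[X_\lambda=\operatorname{Proj}\bigoplus_{m\ge0}A_{1,m\lambda},\qquad\cL=\mathcal O(1),\qquad\nu_g(\varphi)=\nu(\varphi\circ x_1^g).\]
Lemma \ref{l:action} below shows that $x_1^g$ maps dominantly to $Y_1$, so $\nu_g$ is well defined. If all colours are distinct, then $\varphi_F=\prod_{p\in F}t_p$ and $X_\lambda$ is toric.

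\section{Main result}

\subsection{Statement and applications}

\begin{thm}\label{t:main}
For every admissibly coloured marked poset, every linear extension and every translation $g$,
\[\nu_g(A_{1,\lambda}\setminus\{0\})=\Delta^\Z_{\cC(g)}(\lambda).\]
\end{thm}

The proof occupies Sections \ref{ss:basis} and \ref{ss:proof}. We first derive the applications.

\begin{cor}\label{c:main}
The variety $X_\lambda$ is projectively normal in $\mathbb P(A_{1,\lambda}^*)$. For each translation $g$, the value semigroup is finitely generated and saturated, and $\Delta(X_\lambda,\cL,\nu_g)=\Delta_{\cC(g)}(\lambda)$. Moreover, $X_\lambda$ degenerates flatly to the normal toric variety of this polytope.
\end{cor}

\begin{proof}
Each $a\in\Delta_\emptyset^\Z(m\lambda)$ is the sum of the points $\lfloor(a+j)/m\rfloor\in\Delta^\Z_\emptyset(\lambda)$, $0\le j<m$. By Theorem \ref{t:main} for $g=1$, the ring $R=\bigoplus_mA_{1,m\lambda}$ is therefore generated in degree one. For arbitrary $g$, the theorem applied to all $m\lambda$ shows that the lowest terms of $R$ span the semigroup ring of all lattice points in the cone over $\Delta_{\cC(g)}(\lambda)$. This ring is finitely generated and normal.

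Inverting the variables and multiplying the generators by a common monomial turns lowest terms into ordinary initial terms. An algebra with a finitely generated normal initial algebra is normal and degenerates flatly to it \cite[Section 2]{CHV}. In particular $H^0(X_\lambda,\cL^{\otimes m})=A_{1,m\lambda}$, and all assertions follow.
\end{proof}

\begin{cor}\label{c:lie}
Let $(w,\bi,\lambda)$ be $(w_0,\bi_A,\lambda)$ with $\lambda$ dominant, or $(w,\bi,\varpi)$ as in Example \ref{e:min}. For arbitrary $g_k$ in \eqref{eq:flag}, put $\cC=\{k\mid g_k\notin B\}$. Then $\Delta(X(w),\cL_\lambda,\nu_g)$ is an integer translate of the polytope $\Delta_\cC$ of Example \ref{e:GT} or \ref{e:min}, respectively, with the marked coordinates omitted.
\end{cor}

\begin{proof}
All unmarked colours are reflective, so the $g_k$ define a translation.

In the minuscule case, $V(\varpi)$ has a basis indexed by the filters of the heap of the longest minimal coset representative, on which $e_i,f_i$ act by our rules \cite{Wil}. The heap of $\bi$ is one of these filters. Let $q$ be the greatest element of $\Pi$. The component of $x_1^g$ on the filters with one marked element is then $t_q\Omega_g(t)v_\varpi$. Thus the two section rings differ by the factor $t_q^m$ in degree $m$.

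In type $A$, let $M^{[d]}$ be spanned by the filters with $d$ marked elements, for $1\le d\le n$. The smallest is $F_d=\{q_j^{(i)}\mid j\ge n+2-d\}$. The others are obtained by adding a Young diagram in a $d\times(n+1-d)$ rectangle, coloured by diagonals. Hence $M^{[d]}\simeq\bigwedge^d\CC^{n+1}$, with $v_{F_d}=v_{\varpi_d}$.

Factors belonging to incomparable elements commute. So in both $x_1^g$ and $\Omega_g$ we may move the factors belonging to $F_d$ to the right. In $\Omega_g$ they have colours less than $d$, so they fix $v_{\varpi_d}$. In $x_1^g$ they produce a combination of filters contained in $F_d$, whose component in $M^{[d]}$ is $\chi_d(t)v_{F_d}$ for a polynomial $\chi_d$. The remaining marked factors only create filters with more than $d$ marked elements. Therefore the component of $x_1^g$ in $M^{[d]}$ is $\chi_d(t)\Omega_g(t)v_{\varpi_d}$. Here $\chi_d\ne0$ by Theorem \ref{t:main} for $\varpi_d$.

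Taking products, $A_{1,m\lambda}$ pulls back to $\prod_d\chi_d^{m\lambda_d}\cdot H^0(G/B,\cL_{m\lambda})$. In both cases Corollary \ref{c:main} gives the result.
\end{proof}

\subsection{A basis of the coordinate ring}\label{ss:basis}

Fix $k$, put $i=i_k$, and write $\varphi'_F=\varphi_F^{(k+1)}$. The definition of $x_k$ gives $A_k\subseteq A_{k+1}[t_k]$, with
\begin{equation}\label{eq:rec}
\varphi_F=\begin{cases}
t_k\varphi'_{F\setminus\{p_k\}}&\text{if }p_k\in F,\\
\varphi'_F+t_k\varphi'_{F\setminus\{p\}}&\text{if $p_k\notin F$ and $F$ has a minimal element $p$ of colour $i$},\\
\varphi'_F&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $i$ is reflective. Let $z_1>\dots>z_r=p_k$ be the elements of colour $i$ in $\Pi_k$. All $i$-adjacent elements of $\Pi_k$ lie above $p_k$. They consist of the unique upper cover $y_0$ of $z_1$, and two elements $y_s,y'_s$ between $z_{s+1}$ and $z_s$ for each $1\le s<r$. By \eqref{eq:cover} and its dual, the lower covers of $z_s$ and the upper covers of $z_{s+1}$ are among $y_s,y_s'$. For $a\in\Z^{\Pi_k}$ put
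\[h(a)=a_{y_0}+\sum_{s=1}^{r-1}(a_{y_s}+a_{y_s'})-2\sum_{s=1}^ra_{z_s}.\]
Then, with $\one_F$ the indicator vector,
\begin{equation}\label{eq:weight}
[e_i,f_i]v_F=h(\one_F)v_F\qquad(F\subseteq\Pi_k).
\end{equation}
Indeed, let $F$ contain exactly $s$ elements of colour $i$. If $0<s<r$, then $h(\one_F)=|F\cap\{y_s,y_s'\}|-1$. This is $1$ when $z_{s+1}$ can be added, $-1$ when $z_s$ can be removed, and $0$ otherwise. If $s=0$, it is $1$ when $z_1$ can be added and $0$ otherwise. If $s=r$, it is $-1$ and $z_r$ can be removed.

\begin{lem}\label{l:action}
Let $u=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(\CC)$ act through the colour $i$. Assume that $i$ is reflective or that $u$ is lower unitriangular.
\begin{enumerate}
\item We have $uY_k=Y_k$, and $u^*$ preserves the grading of $A_k$. If $\gamma=0$, then also $uY_{k+1}=Y_{k+1}$.
\item If $l>k$ and $t_l^c$ divides $\varphi\in A_k$, then $t_l^c$ divides $u^*\varphi$.
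\item If $p_k\in F$, then $u^*\varphi_F=\frac{\gamma+\delta t_k}{t_k}\varphi_F$.
\end{enumerate}
In particular, $x_k^g$ maps dominantly to $Y_k$ for every translation $g$.
\end{lem}

\begin{proof}
The grading is preserved when $p_k$ is unmarked, because $e_i,f_i$ do not change the marked elements of a filter. For marked $p_k$ the lemma is to be read with $u=1$, the only case allowed in a translation. A lower unitriangular $u$ acts by $t_k\mapsto t_k+\gamma$, and (1) and (2) are clear.

Let $i$ be reflective. Write $b(\alpha,\beta)$ for the upper triangular element of $SL_2$ with first row $(\alpha,\beta)$. We have
\[u\exp(tf_i)=\exp\Bigl(\frac{\gamma+\delta t}{\alpha+\beta t}f_i\Bigr)\,b(\alpha+\beta t,\beta).\]
Let $l>k$ and $j=i_l\ne i$. By $[e_i,f_j]=0$ and \eqref{eq:weight}, we have on $M_l$
\[b(\alpha,\beta)\exp(tf_j)=\exp(\alpha^\epsilon tf_j)\,b(\alpha,\beta),\]
where $\epsilon=1$ if $j$ is adjacent to $i$ and $\epsilon=0$ otherwise. Finally, $b(\alpha,\beta)$ fixes $v_\emptyset$.

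Moving $u$ through the product therefore gives $ux_k(t)=x_k(t')$. Here $t_k'=(\gamma+\delta t_k)/(\alpha+\beta t_k)$. For $l>k$, the ratio $t'_l/t_l$ is a product of integer powers of polynomials of the form $\alpha+\beta(t_k+\cdots)$. None of these is divisible by a variable $t_{l'}$ with $l'>k$. This proves $uY_k=Y_k$ and (2). If $\gamma=0$, setting $t_k=0$ gives $uY_{k+1}=Y_{k+1}$.

For (3), note that $u^*\varphi_F=\gamma\varphi_{F\setminus\{p_k\}}+\delta\varphi_F$, and that $\varphi_F=t_k\varphi_{F\setminus\{p_k\}}$ by \eqref{eq:rec}. The last assertion follows from (1) by descending induction on $k$.
\end{proof}

For an order-preserving map $a\colon\Pi_k\to\Z_{\ge0}$, put
\[\varphi_a=\prod_{s\ge1}\varphi_{\{p\,\mid\,a_p\ge s\}}\in A_k.\]
If $a=(m,a')$, then \eqref{eq:rec} gives
\begin{equation}\label{eq:lead}
\varphi_{(m,a')}=t_k^m\varphi'_{a'}+(\text{higher powers of }t_k).
\end{equation}
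Hence $\nu(\varphi_a)=a$, and the $\varphi_a$ are linearly independent.

\begin{lem}\label{l:div}
Let $q$ be the least element of its colour in $\Pi_k$. A linear combination of the $\varphi_a$ is divisible by $t_q^c$ if and only if $a_q\ge c$ for every $a$ that occurs.
\end{lem}

\begin{proof}
Repeated use of \eqref{eq:rec} shows that $t_q$ divides $\varphi_F$ if $q\in F$, since $q$ is not removed before its own step. Thus $t_q^{a_q}$ divides $\varphi_a$. Let $m$ be the least $a_q$ that occurs. The coefficients of $t_q^m$ in the $\varphi_a$ with $a_q=m$ are nonzero and have distinct lowest monomials, because $\nu(\varphi_a)=a$. So they cannot cancel.
\end{proof}

\begin{prop}\label{p:basis}
The $\varphi_a$ form a basis of $A_k$.
\end{prop}

\begin{proof}
We use descending induction, starting from $A_{k+1}=\CC$ for $k=N$.

Suppose first that $p_k$ is the only element of its colour in $\Pi_k$. By \eqref{eq:cover}, each upper cover $q$ of $p_k$ is the least element of its colour in $\Pi_{k+1}$. By \eqref{eq:rec}, a product of generators has the form $t_k^m\psi$, where $\psi\in A_{k+1}$ is divisible by $t_q^m$ for all such $q$. By induction and Lemma \ref{l:div}, $\psi$ is a combination of elements $\varphi'_{a'}$ for which $(m,a')$ is order-preserving. Since $t_k^m\varphi'_{a'}=\varphi_{(m,a')}$ in this case, we are done.

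Otherwise $i$ is reflective and $r\ge2$. Fix a degree $\mu$. Let $S$ be the set of order-preserving maps $\Pi_{k+1}\to\Z_{\ge0}$ with marked values $\mu$. For $a\in S$ put
\[m_0(a)=a_{y_0},\qquad m_s(a)=\min(a_{y_s},a_{y_s'}),\qquad n_s(a)=\max(a_{y_s},a_{y_s'}).\]
There are $\sum_{a\in S}(m_{r-1}(a)+1)$ proposed basis elements of degree $\mu$. It suffices to bound $\dim A_{k,\mu}$ by this number.

By Lemma \ref{l:action}, $A_{k+1,\mu}$ is a module for the upper triangular subgroup of $SL_2$, and it is a quotient of the $SL_2$-module $A_{k,\mu}$. Let $\mathcal E$ be the associated vector bundle on $\mathbb P^1$. An element $\varphi\in A_{k,\mu}$ defines the section $u\mapsto(u^*\varphi)|_{Y_{k+1}}$. This embeds $A_{k,\mu}$ in $H^0(\mathcal E)$, and these sections generate $\mathcal E$. Hence $H^1(\mathcal E)=0$. By induction and \eqref{eq:weight}, $\mathcal E$ has a filtration with quotients $\mathcal O(h(0,a))$, $a\in S$. Consequently
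\[\dim A_{k,\mu}\le\chi(\mathcal E)=\sum_{a\in S}(h(0,a)+1).\]
Now
\[h(0,a)-m_{r-1}(a)=\sum_{s=1}^{r-1}\bigl(m_{s-1}(a)+n_s(a)-2a_{z_s}\bigr).\]
When all other coordinates are fixed, $a_{z_s}$ runs through the integers from $n_s(a)$ to $m_{s-1}(a)$. So each term on the right has sum zero over $S$, which gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

Put $\cC=\cC(g)$. For $b\in\Z^{k-1}$, let $W_k(b)\subseteq A_k$ be the span of the $\varphi_a$ with $(b,a)\in\Delta_\emptyset^\Z(\lambda)$. We prove by descending induction on $k$ that
\begin{equation}\label{eq:ind}
\{\nu(\varphi\circ x_k^g)\mid0\ne\varphi\in W_k(b)\}=\{T_\cC(b,a)|_{\Pi_k}\mid(b,a)\in\Delta_\emptyset^\Z(\lambda)\}.
\end{equation}
The case $k=1$ is the theorem, by Proposition \ref{p:basis} and Theorem \ref{t:transfer}. The case $k=N+1$ is trivial.

We may assume that $W=W_k(b)$ is nonzero. For $q\in\Pi_k$, let $c_q$ be the largest $b_p$ with $p\lessdot q$ and $p\notin\Pi_k$, or $0$ if there is no such $p$. If $c_q>0$, then $q$ is the least element of its colour in $\Pi_k$, by \eqref{eq:cover}. Let $\mu$ be the restriction of $\lambda$ to $\Pi^*\cap\Pi_k$. Lemma \ref{l:div} and Proposition \ref{p:basis} give
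\begin{equation}\label{eq:W}
W=\{\varphi\in A_{k,\mu}\mid t_q^{c_q}\text{ divides }\varphi\text{ for all }q\in\Pi_k\}.
\end{equation}

Write $c=c_{p_k}$, and let $(\gamma,\delta)$ be the second row of $g_k$. We claim that
\begin{equation}\label{eq:key}
g_k^*W=\Bigl(\frac{\gamma+\delta t_k}{t_k}\Bigr)^cW.
\end{equation}
Each basis element $\varphi$ of $W$ has the form $\varphi_{F_1}\cdots\varphi_{F_c}\psi$, with $p_k\in F_s$ and $\psi\in A_k$. By Lemma \ref{l:action}(3),
\[\Bigl(\frac{t_k}{\gamma+\delta t_k}\Bigr)^cg_k^*\varphi=\varphi_{F_1}\cdots\varphi_{F_c}\,g_k^*\psi.\]
This lies in $A_{k,\mu}$ and is divisible by $t_k^c$. It satisfies the other conditions in \eqref{eq:W} by Lemma \ref{l:action}(2). The left side therefore defines an injective linear map $W\to W$. Since $W$ is finite-dimensional, \eqref{eq:key} follows.

For a subspace $U\subseteq A_{k+1}[t_k]$, let $U[m]$ be the space of coefficients of $t_k^m$ in the elements of $U$ that are divisible by $t_k^m$. By \eqref{eq:lead}, $W[m]=W_{k+1}(b,m)$. We have $p_k\in\cC$ exactly when $\gamma\ne0$, so \eqref{eq:key} gives
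\[(g_k^*W)[m]=\begin{cases}W_{k+1}(b,m+c)&\text{if }p_k\in\cC,\\ W_{k+1}(b,m)&\text{otherwise.}\end{cases}\]
If $g_k^*\varphi$ has lowest term $t_k^m\psi$ with $\psi\in A_{k+1}$, then $\nu(\varphi\circ x_k^g)=(m,\nu(\psi\circ x_{k+1}^g))$. All lower covers of $p_k$ lie outside $\Pi_k$. So for $p_k\in\cC$, the number $c$ is precisely what $T_\cC$ subtracts at $p_k$. Thus \eqref{eq:ind} for $k+1$ implies \eqref{eq:ind} for $k$. \qed

\section{Other reduced words}

\subsection{Statement and applications}

Let $\bi$ be a reduced word for $w_0$ in any type, and $\cC$ a set of positions. Let $\bj$ be a reduced word for the longest element in type $A_{n_0-1}$. We say that $\bj$ \emph{occurs} in $(\bi,\cC)$ if there are a Dynkin subdiagram of type $A_{n_0-1}$ and positions $k_1<\dots<k_l$ in $\cC$ with the following properties. These positions spell $\bj$ in the subdiagram, and no other letter between $k_1$ and $k_l$ lies in the subdiagram or is joined to it.

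Let $P$ be a smooth projective toric variety of dimension at least two. Let $\widetilde P$ be its blow-up at the identity of the torus, $E$ the exceptional divisor, and $\Eff(\widetilde P)$ the pseudoeffective cone.

\begin{thm}\label{t:univ}
There is a word $\bj$, depending only on $P$, with the following property. If $\bj$ occurs in $(\bi,\cC)$ and $\lambda$ is regular dominant, then $\Eff(\widetilde P)$ is the closure of a linear image of the cone over $\Delta(G/B,\cL_\lambda,\nu_{\bi,\cC})$.
\end{thm}

\begin{cor}\label{c:wild}
Theorem 3 holds. Moreover, in each classical type of sufficiently large rank there is a pair $(\bi,\cC)$ for which no regular dominant weight gives a polytope or a finitely generated value semigroup.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{CLTU}, there is a projective toric surface whose blow-up at the identity has a non-polyhedral pseudoeffective cone. This persists on a toric resolution $P$ \cite[Section 2]{CLTU}. Take the corresponding word $\bj$, of length $l$. A linear image of a polyhedral cone is closed and polyhedral. So the body is not a polytope when $\bj$ occurs and $\lambda$ is regular. In large rank, $\bj$ extends to a reduced word for $w_0$, which proves the second assertion.

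By the pattern theorem of Angel--Gorin--Holroyd \cite{AGH}, there are $c_1,c_2>0$ such that, with probability at least $1-e^{-c_2n}$, a uniform reduced word for $w_0$ in type $A_n$ has at least $c_1n^2$ disjoint occurrences of $\bj$. These are occurrences in our sense when $\cC$ is the set of all positions. The probability that a random $\cC$ contains none of them is at most $(1-2^{-l})^{c_1n^2}$.
\end{proof}

The rest of the section proves Theorem \ref{t:univ}. Let $P$ have $q$ rays. Their generators satisfy a relation with positive coefficients, so the space of relations has a basis of nonnegative integer vectors. Let $A$ be the matrix with these rows. We identify $\operatorname{Pic}(P)_\R$ with the target of $A$, so that the Cox monomial with exponent $\xi\in\Z_{\ge0}^q$ has class $A\xi$. An integral class $\eta-\ell E$ is effective exactly when some nonzero Cox polynomial of class $\eta$ has multiplicity at least $\ell$ at $(1,\dots,1)$.

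\subsection{A line arrangement}

For a vector $b$ and a set $K$ of indices, write $b(K)=\sum_{v\in K}b_v$.

\begin{lem}\label{l:lines}
There are a finite set $V$ of non-vertical lines in $\R^2$ with distinct slopes, and points $Q_1,\dots,Q_{m-1}$ off these lines with increasing abscissae, with the following properties. Let $K_j$ be the set of lines passing below $Q_j$.
\begin{enumerate}
\item We have $\sum_jc_j\one_{K_j}=c\,\one_V$ for some positive integers $c_j,c$.
\item There are $v_1,\dots,v_q\in V$ and an integral linear map $\iota\colon\R^q\to\R^V$ such that $\iota(\xi)_{v_i}=\xi_i$, $\iota(\xi)(V)=0$, and
\[\{b\in\R^V\mid b(K_j)=0\text{ for all }j\}=\iota(\ker A).\]
\end{enumerate}
\end{lem}

\begin{proof}
Take general lines $L_1,\dots,L_q$. For each row $e$ of $A$ and each $i$, mark $A_{ei}$ general points on $L_i$ with abscissa in $(-1,0)$, and equally many with abscissa in $(0,1)$. For each $e$, mark a general point with abscissa less than $-1$ and join it to the points of the first kind belonging to $e$. Likewise mark a general point with abscissa greater than $1$ and join it to those of the second kind. Choosing the points one at a time, we make all slopes distinct and all abscissae distinct, with no unintended incidences.

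On each line $L$ choose a centre with equally many marked points on either side. Replace $L$ by two lines $L^+,L^-$ through the centre, of slightly larger and slightly smaller slope. These lines form $V$. At a marked point off $L$, both or neither of $L^\pm$ pass below. At a marked point on $L$, only $L^+$ passes below if the point is left of the centre, and only $L^-$ if it is right of the centre.

The $Q_j$ are the marked points together with some further points. Far to the left, we add points whose sets $K_j$ are the unions of the $s$ pairs of largest slope, for all $s\ge1$. Far to the right, we add points giving the nonempty complements of these sets.

Modulo $\one_V$, every integer vector that is constant on pairs is a combination of the added $\one_{K_j}$ with positive integer coefficients. By the choice of centres, the sum of the $\one_{K_j}$ over the marked points is constant on pairs. Applying the previous sentence to its negative proves (1).

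The equations from the added points say that $b_{L^-}=-b_{L^+}$ for all $L$. Given this, a marked point on $L_i$ with joining line $L$ gives the equation $b_{L^+}=b_{L_i^+}$. The remaining points then give $A(b_{L_i^+})_i=0$. So (2) holds with $v_i=L_i^+$ and $\iota(\xi)_{L^\pm}=\pm\xi_i$, where $L$ is $L_i$ or a line joined to a marked point of $L_i$.
\end{proof}

Add a line $0$, of larger slope than those in $V$, passing below all $Q_j$. Put $\widehat V=V\cup\{0\}$. Add a point $Q_m$ far to the right, above the lines of $V$ and below the line $0$. The set $J_j\subseteq\widehat V$ of lines below $Q_j$ is $K_j\cup\{0\}$ for $j<m$, and $J_m=V$.

\subsection{Polynomials in two columns}

Let $\sigma$ be a polynomial in the entries of a matrix $X$, and $J$ a set of rows. The \emph{rank-one degree} $\rd_J(\sigma)$ is the degree in $s$ of $\sigma(X+su\zeta)$. Here $X$ is generic, $u$ is a generic column vector supported in $J$, and $\zeta$ is a generic row vector. We omit $J$ if it consists of all rows. Rank-one degree is additive on products. The polynomials with $\rd\le a$ form a vector space that is stable under partial derivatives and under scaling of rows and columns.

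Let $Z$ be a matrix with rows $\widehat V$ and two columns $y,z$. Let $\Sigma$ be the set of $(k,d,D)\in\Z^m\times\Z^{\widehat V}\times\Z$ for which there is a nonzero polynomial $f(Z)$ that is homogeneous of degree $d_v$ in each row $v$ and of degree $D$ in the column $y$, and satisfies $\rd_{J_j}(f)\le k_j$ for all $j$.

\begin{lem}\label{l:two}
There is a linear map $\pi_0$ such that $\pi_0(\Sigma)$ lies in $\Eff(\widetilde P)$ and contains the class of every effective divisor.
\end{lem}

\begin{proof}
Write $f=\prod_vz_v^{d_v}\cdot H(\tau)$ with $\tau_v=y_v/z_v$. Then $H$ is homogeneous of degree $D$. Along a generic rank-one line supported in $J$, the coordinates $\tau_v$ with $v\in J$ approach a common generic value as $s\to\infty$. They do so at rate $1/s$ and in a generic direction. Hence $d(J)-\rd_J(f)$ is the order of $H$ along the diagonal on which these coordinates are equal.

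Put $\omega_j=d(J_j)-k_j$, and use the coordinates $\tau_0$ and $w_v=\tau_v-\tau_0$ for $v\in V$. The conditions on $f$ say that $b(K_j)\ge\omega_j$ for $j<m$ and all monomials $\tau_0^ew^b$ of $H$, and that $H$ has order at least $\omega_m$ along the locus where all $w_v$ are equal.

By Lemma \ref{l:lines}(2), there is a linear map $\Theta$ such that $A(b_{v_i})_i=\Theta((b(K_j))_{j<m})$ for all $b\in\R^V$. Choose a class $\eta_0$ such that $\eta_0-\Theta([0,1]^{m-1})$ lies in the ample cone of $P$. With $\omega=(\omega_j)_{j<m}$, define
\[\varepsilon=cD-\sum_{j<m}c_j\omega_j,\qquad\pi_0(k,d,D)=\Theta(\omega)+\varepsilon\eta_0-(\omega_m-m\varepsilon)E.\]

Let $(k,d,D)\in\Sigma$, and let $H_1(w)$ be a nonzero coefficient of a power of $\tau_0$ in $H$. It has multiplicity at least $\omega_m$ at $(1,\dots,1)$. Its exponents satisfy $b(V)\le D$, so Lemma \ref{l:lines}(1) gives
\[\omega_j\le b(K_j)\le\omega_j+\varepsilon\qquad(j<m).\]
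Fix a vector $\omega'=(b(K_j))_{j<m}$ that occurs in $H_1$. We can isolate the monomials with this vector by applying at most $m\varepsilon$ first-order operators of the form $\sum_{v\in K_j}w_v\partial/\partial w_v-\text{const}$. Each lowers the multiplicity by at most one.

Now set $w_v=1$ for $v\notin\{v_1,\dots,v_q\}$. By Lemma \ref{l:lines}(2), distinct monomials remain distinct. We obtain a nonzero Cox polynomial of class $\Theta(\omega')$ and multiplicity at least $\omega_m-m\varepsilon$. Since $\varepsilon\eta_0-\Theta(\omega'-\omega)$ is ample or zero, $\pi_0(k,d,D)$ is pseudoeffective.

Conversely, take a nonzero Cox polynomial of class $\eta$ and multiplicity at least $\ell$, with coefficients $a_\xi$. Put $H=\sum_\xi a_\xi w^{\iota(\xi)+b^0}$, where $b^0$ vanishes at the $v_i$ and has large integer coordinates elsewhere. This polynomial is homogeneous of degree $D=b^0(V)$. Each $b(K_j)$ is constant on its exponents; call the value $\omega_j$. Up to a monomial factor, $H$ is a pullback of the Cox polynomial by a homomorphism of tori. So it has multiplicity at least $\ell$ at $(1,\dots,1)$, and by homogeneity along the whole diagonal. Taking $d_v=D$, $\omega_m=\ell$ and $k_j=d(J_j)-\omega_j$ gives a point of $\Sigma$ with $\varepsilon=0$ and image $\eta-\ell E$.
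\end{proof}

\subsection{A lexicographic order on a matrix}

Enlarge $Z$ to a matrix $X$ with rows $*,r_1,\dots,r_m,\widehat V$ and columns $*,1,\dots,m,y,z$. Order its entries so that
\begin{enumerate}
\item[(a)] the columns come one after another in the order listed, and $x_{**}$ is first;
\item[(b)] in column $j$, the entry $x_{r_jj}$ comes after those in the rows $r_{j+1},\dots,r_m$ and $\widehat V\setminus J_j$, and before those in the rows $J_j$.
\end{enumerate}
Let $\nu$ be the corresponding valuation, and let $\be$ with a subscript denote a unit vector. We count $1$ as a minor of $X$.

\begin{prop}\label{p:matrix}
There is a linear map $\pi$ with the following properties.
\begin{enumerate}
\item $\pi(1,\be_{**})=0$.
\item If $\sigma\ne0$ and $\rd(\sigma)\le a$ for an integer $a$, then $\pi(a,\nu(\sigma))\in\Eff(\widetilde P)$.
\item The class of every effective divisor equals $\pi(a,\nu(\sigma))$ for some $a\ge1$ and some linear combination $\sigma$ of products of $a$ minors of $X$.
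\end{enumerate}
\end{prop}

\begin{proof}
Put $\pi(a,b)=\pi_0(k,d,D)$, where
\[k_j=a-b_{**}-b_{r_jj},\qquad d_v=b_{vy}+b_{vz},\qquad D=\sum_{v\in\widehat V}b_{vy}.\]
Then (1) is clear.

(2) Let $b=\nu(\sigma)$. We may assume that $\sigma$ is homogeneous in each row and each column. Let $f(Z)$ be the coefficient in $\sigma$ of the part of $x^b$ outside $Z$. It is nonzero and has degrees $(d,D)$.

Fix $j$. Differentiate $\sigma$ so as to remove from $x^b$ all variables other than $x_{**}$, $x_{r_jj}$ and those of $Z$. The result has lowest monomial equal to what remains of $x^b$. So it involves only the rows $*,r_j,\widehat V$ and the columns $*,j,y,z$. By (a) it equals $x_{**}^{b_{**}}\sigma'$. By homogeneity, $\sigma'$ involves neither the row nor the column $*$. We have $\rd(\sigma')\le a-b_{**}$.

Set $x_{vj}=0$ for $v\in\widehat V\setminus J_j$. By (b), the first remaining variable of $\sigma'$ is $x_{r_jj}$. The degree of $\sigma'$ in the row $r_j$, and in the column $j$, is $b_{r_jj}$. Hence $\sigma'$ becomes a nonzero constant multiple of $x_{r_jj}^{b_{r_jj}}f(Z)$. Restricting to generic rank-one lines supported in the rows $\{r_j\}\cup J_j$ gives
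\[b_{r_jj}+\rd_{J_j}(f)\le a-b_{**}.\]
Thus $(k,d,D)\in\Sigma$, and Lemma \ref{l:two} applies.

(3) Let $f$ witness a point $(k,d,D)\in\Sigma$. For $1\le j\le m+1$, let $X_j$ be the submatrix with rows $r_j,\dots,r_m,\widehat V$ and columns $j,\dots,m,y,z$. Let $B_j$ be its minor in the rows $r_j,\dots,r_m$ and the columns $j,\dots,m$.

Place above $X_j$ an identity matrix with rows labelled $o_j,\dots,o_m,o_y,o_z$, and let $S_j$ be the column span. Where $B_j\ne0$, we can instead normalize $S_j$ to have the identity matrix in the rows $r_j,\dots,r_m,o_y,o_z$. The other rows $o_j,\dots,o_m,\widehat V$ then form a matrix $X_j'$. Up to sign, its entries are minors of $X_j$ divided by $B_j$. Note that $X'_{m+1}=Z$.

We construct polynomials $F_j(X'_j)$, starting from $F_{m+1}=f$, such that
\begin{equation}\label{eq:lift}
\rd_J(F_j)\le\rd_J(f)\quad(J\subseteq\widehat V),\qquad\nu(F_j)=\nu(F_{j+1})-k_j\be_{r_jj}.
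\end{equation}
Here $\rd_J$ refers to the matrix $X_j'$, and $\nu$ to $F_j$ as a rational function of $X$. Separate the row $o_j$ and the column normalized at $r_j$, writing
\[X_j'=\begin{pmatrix}\beta&\gamma\\ p&Y\end{pmatrix}.\]
Expand $F_{j+1}(Y-sp\gamma)=\sum_es^eF^{(e)}$, and set
\[F_j=\sum_{e\le k_j}\beta^{k_j-e}F^{(e)}.\]
Adding $u(\zeta_0,\zeta)$ to $(p,Y)$ adds the rank-one matrix $u(\zeta-s\zeta_0\gamma)$ to $Y-sp\gamma$. This proves the first part of \eqref{eq:lift}.

For the second part, set to zero the variables of $X_j$ that precede $x=x_{r_jj}$. By (b), the first column of $X_j$ is then supported in $\{r_j\}\cup J_j$. It follows that $B_j=xB_{j+1}$, that $\beta=1/x$, and that $p$ is supported in $J_j$. The last fact gives $F^{(e)}=0$ for $e>k_j$, since $\rd_{J_j}(F_{j+1})\le k_j$.

The space $S_{j+1}$ is obtained from $S_j$ by requiring the coordinate $o_j$ to vanish and deleting the coordinate $r_j$. Therefore $X'_{j+1}=Y-p\gamma/\beta$, and on our locus
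\[F_j=\beta^{k_j}F_{j+1}(Y-p\gamma/\beta)=x^{-k_j}F_{j+1}(X'_{j+1}).\]
Setting an initial segment of the variables to zero does not change the value of a polynomial that stays nonzero. Apply this to $B_j$ and to $B_j^aF_j$ for large $a$. We obtain \eqref{eq:lift}, and also $\nu(B_1)=\sum_j\be_{r_jj}$.

For $a\ge\max(1,\deg F_1)$, the polynomial $\sigma=B_1^aF_1$ is a combination of products of $a$ minors. Its value is $\nu(f)+\sum_j(a-k_j)\be_{r_jj}$. So $\pi(a,\nu(\sigma))=\pi_0(k,d,D)$, and Lemma \ref{l:two} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:univ}}

\emph{Step 1: the word.} We extend $\widehat V$ to an arrangement with one line for each row and each column of $X$. Let $r_j$ be a line through $Q_j$ whose slope is so negative that it passes above $Q_1,\dots,Q_{j-1}$. Assign increasing abscissae to the columns $*,1,\dots,m,y,z$, with column $j$ at the abscissa of $Q_j$. For the row $*$, take a line of largest slope that lies above all other row lines at the abscissa of the column $*$. For each column, take an almost vertical line of negative slope at its abscissa, with the column $*$ steepest. Perturb slightly so that all slopes are distinct and all crossings have distinct abscissae.

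Number the lines $1,\dots,n_0$ by increasing slope, and identify pairs of lines with positive roots of $SL_{n_0}$. The columns receive the numbers $1,\dots,m+3$. So the entries of $X$ correspond to the roots of a lower left block, and $x_{**}$ corresponds to the highest root $\theta$. Order the roots by the abscissae of the crossings. A column line meets the row lines from top to bottom, so (a) and (b) hold.

Among three lines, the crossing of the two with extreme slopes lies between the other two crossings in this order. Thus the order $\beta_1,\dots,\beta_l$ is convex. By \cite{Pap}, applied to the reverse order, there is a reduced word $\bj=(j_1,\dots,j_l)$ for the longest element with $\beta_k=s_{j_l}\cdots s_{j_{k+1}}(\alpha_{j_k})$. We have
\[\Omega_L(t):=\prod_{k=1}^l\overline s_{j_k}\exp(t_kf_{j_k})=\overline s_{j_1}\cdots\overline s_{j_l}\,U(t),\qquad U(t)=\prod_{k=1}^l\exp(\pm t_kf_{\beta_k}).\]

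Factor the lower unitriangular matrix $U$ as $u(X)U_0$, where $u(X)=\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)$ and $U_0$ is block diagonal. The entry of $X$ or $U_0$ belonging to $\beta_k$ is $\pm t_k$ plus monomials corresponding to decompositions of $\beta_k$ into several roots. By convexity each decomposition contains an earlier root, so the lowest monomial is $t_k$. Hence $\nu$ may be computed in the entries of $X$ and $U_0$, ordered as the roots are.

\smallskip
\emph{Step 2: the linear map.} Suppose that $\bj$ occurs in $(\bi,\cC)$, and let $L\simeq SL_{n_0}$ be the corresponding subgroup. The other factors between $k_1$ and $k_l$ commute with $L$, and we move them to the right. Then
\[\Omega_g=\Omega'(t')\,\Omega_L(t)\,\Omega''(t''),\]
where $t'$ consists of the variables before position $k_1$. The letters of $\Omega''$ form a reduced word for an element $w$, and they remain reduced when preceded by $\bj$. So $w$ sends dominant weights to $L$-dominant weights, and the restriction $\mu$ of $w\lambda$ to $L$ is regular dominant.

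Let $(e,b)$ lie in the value semigroup, say $b=\nu(\sigma(\Omega_gv_{e\lambda}))$. Write $b_X$ and $b''$ for the exponents of $X$ and $t''$ in $b$. The coefficient $v$ of $(t'')^{b''}$ in $\Omega''v_{e\lambda}$ is a nonzero weight vector in the Demazure module generated by the extremal vector $v_{ew\lambda}$. Its weight is a linear function of $(e,b'')$. This weight is $ew\lambda$ plus a sum of $\kappa$ simple roots, and $\kappa$ is again linear in $(e,b'')$.

Taking the coefficient of all variables other than $X$ at the exponents given by $b$, we obtain a polynomial
\[\sigma_X(X)=\sigma_1(u(X)v_1)\qquad\text{with}\qquad\nu(\sigma_X)=b_X.\]
Here $\sigma_1\in V(e\lambda)^*$, and $v_1$ lies in the $L$-module generated by $v$.

We now bound $\rd(\sigma_X)$. If $R$ has rank one, then $u(X+sR)=u(X)u(sR)$, and $s\mapsto u(sR)$ is conjugate in $L$ to a root subgroup. Embed $V(e\lambda)$ in a tensor product of fundamental modules. Then $v$ is a combination of pure tensors in which all but at most $\kappa$ factors are extremal vectors $v_{w\varpi}$. Such a vector is a highest weight vector for $L$. On the $L$-module it generates, $u(sR)$ has degree at most $\langle w\varpi,\theta^\vee\rangle$ in $s$. On any fundamental module the degree is at most an integer $c_0$ depending only on $G$. Hence
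\[\rd(\sigma_X)\le e\langle\mu,\theta^\vee\rangle+c_0\kappa.\]
By Proposition \ref{p:matrix}(2), the linear map
\[\Xi(e,b)=\pi\bigl(e\langle\mu,\theta^\vee\rangle+c_0\kappa,\ b_X\bigr)\]
sends the value semigroup into $\Eff(\widetilde P)$.

\smallskip
\emph{Step 3: every effective class is attained.} Write the class as $\pi(a,\nu(\sigma_0))$, as in Proposition \ref{p:matrix}(3). In this step $\varpi_k$ denotes a fundamental weight of $L$. The minors of $X$ are the coordinates of $Uv_{\varpi_{m+3}}$. For each $k$, the coordinate of $Uv_{\varpi_k}$ of weight $\varpi_k-\theta$ has value $\be_{**}$, by the argument of Step 1.

The weight $a\mu-a\varpi_{m+3}$ is dominant. Multiplying $\sigma_0$ by the corresponding product of these coordinates gives $\sigma_L\in V_L(a\mu)^*$ such that
\[\nu\bigl(\sigma_L(\Omega_Lv_{a\mu})\bigr)=\nu(\sigma_0)+\bigl(a\langle\mu,\theta^\vee\rangle-a\bigr)\be_{**}.\]

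Identify $V_L(a\mu)$ with the $L$-submodule of $V(a\lambda)$ generated by $v_{aw\lambda}$. Choose a projection $\operatorname{pr}$ onto it that is equivariant for $L$ and for the maximal torus of $G$. The weights of this submodule are at most $aw\lambda$, and those of the Demazure module are at least $aw\lambda$. Thus
\[\operatorname{pr}(\Omega''v_{a\lambda})=\chi(t'')\,v_{aw\lambda},\]
where every monomial of $\chi$ has $\kappa=0$. We have $\chi\ne0$ because the points $\Omega''(t'')B$ are dense in $X(w)$.

Put $\sigma=\sigma_L\circ\operatorname{pr}\circ\,\Omega'(0)^{-1}$. At $t'=0$, the polynomial $\sigma(\Omega_gv_{a\lambda})$ equals $\chi(t'')\,\sigma_L(\Omega_Lv_{a\mu})$, which is nonzero. The variables $t'$ come first, so this product determines its value $b$. By Proposition \ref{p:matrix}(1), $\Xi(a,b)=\pi(a,\nu(\sigma_0))$.

The image under $\Xi$ of the cone over the Newton--Okounkov body therefore lies in $\Eff(\widetilde P)$ and contains the effective cone. This proves the theorem. \qed

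\end{document}
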